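\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Dx}{\Delta x}
\newcommand{\Dt}{\Delta t}
\newcommand{\uloc}{u^{\mathrm{local}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TV}{TV}

\title[The nonlocal pair-interaction model]{The nonlocal pair-interaction model.\\ A direct proof of convergence for the monotone scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main convergence theorem of Du, Huang, and LeFloch for their nonlocal pair-interaction model. For all data in $L^1\cap L^\infty$, their monotone scheme converges in $L^1(\R)$, uniformly in time, to an entropy solution of the nonlocal model when the horizon is fixed, and to the entropy solution of the local conservation law when the horizon and the mesh size both vanish. The proof views the scheme as an average of three-point schemes. It uses no compactness argument and no uniqueness theorem for the nonlocal model, and it gives error bounds for data of bounded variation. Independently, we show by an example that nonlocal entropy solutions, as originally defined, need not be unique, and we identify the one that the scheme selects.
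\end{abstract}

\maketitle

\section{Introduction}

\subsection{Objective of this paper}

Du, Huang, and LeFloch \cite{DHL} associated with the scalar conservation law
\begin{equation}\label{eq:local}
u_t+f(u)_x=0,\qquad u(\cdot,0)=u_0,
\end{equation}
the \emph{nonlocal pair-interaction model}
\begin{equation}\label{eq:nonlocal}
u_t+\int_0^\delta\frac{g(u,\tau_hu)-g(\tau_{-h}u,u)}{h}\,\omega(h)\,dh=0,\qquad u(\cdot,0)=u_0,
\end{equation}
both posed in $\Pi_T=\R\times[0,T]$. Here $\tau_hu(x)=u(x+h)$, the function $g$ is a monotone two-point flux consistent with $f$, and $\omega=\omega^\delta$ is a probability density on $(0,\delta)$. Their main theorem \cite[Theorem 4.3]{DHL} concerns an explicit monotone scheme for \eqref{eq:nonlocal} with $u_0\in L^1\cap L^\infty$. It states that the scheme converges to the entropy solution of \eqref{eq:nonlocal} as $\Dx\to0$ with $\delta$ fixed, and to that of \eqref{eq:local} as $(\delta,\Dx)\to(0,0)$. Our purpose is to give a simpler proof of this result, which is Theorem~\ref{thm:main} below.

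\subsection{Background on the model}

The argument in \cite{DHL} adapts the compactness proof of Crandall and Majda \cite{CM}. One extracts subsequences, passes to the limit in the discrete entropy inequality in each of the two regimes, and identifies the limits by uniqueness theorems, one of which is proposed in \cite{DHL} for this purpose.

Fjordholm and Ruf \cite{FR} later analyzed a second-order scheme, and showed that weak solutions of \eqref{eq:nonlocal} are entropy solutions when $\int_0^\delta\omega(h)h^{-1}dh<\infty$. Kov\'acs and V\'aghy \cite{KV} solved the continuous problem for bounded kernels, in any dimension, by proving that a suitable realization of the nonlocal operator is $m$-accretive in $L^1$ and applying the Crandall--Liggett theorem. For a different nonlocal model, arising in traffic flow, rates of convergence to the local solution were derived by De Nitti and Huang \cite{DH}.

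\subsection{The relation with three-point schemes}

Let $\cL_hu$ denote the difference quotient in \eqref{eq:nonlocal}. The model averages $\cL_h$ against $\omega$, and the scheme does the same after rounding $h$ to the grid. Two observations then suffice for data of bounded variation.
\begin{itemize}
\item When $\delta$ is fixed, rounding changes $\cL_hu$ by $O(\min\{1,\Dx/h\})$ in $L^1$. The numerical solution therefore solves \eqref{eq:nonlocal} up to a residual that is small \emph{in the $L^1$ norm}, which has no analogue for \eqref{eq:local} in the presence of shocks. It follows at once that the numerical solutions form a Cauchy family.
\item When $\delta\to0$, Kuznetsov's comparison with the exact solution \cite{Kuz} is linear in the entropy inequality. It applies to an average of three-point schemes just as it does to a single one, and we carry it out one time step at a time.
\end{itemize}
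General data follow by density, as in \cite{CM}.

The tools are classical. Inequality \eqref{eq:lattice} and its consequences go back to Crandall and Majda \cite{CM} and Crandall and Tartar \cite{CT}. Inequality \eqref{eq:kato} with a constant state appears in \cite{FR}, and accretivity was first exploited for this model in \cite{KV}. We prove what we need of all these. The only result we quote is Kru\v{z}kov's well-posedness theorem for the local equation \eqref{eq:local}.

\subsection{The relation with the uniqueness problem}\label{sec:intro-uniq}

The words ``the entropy solution of \eqref{eq:nonlocal}'' refer in \cite{DHL} to a separate uniqueness statement, \cite[Theorem 2.3]{DHL}. Its proof requires a test function with $\psi(x+h,t,y,s)=\psi(x,t,y+h,s)$, but the function then chosen contains a mollifier in $x-y$ and lacks this property. Kov\'acs and V\'aghy \cite{KV} already remarked that the entropy fluxes of \cite{DHL} do not seem to yield accretivity, and they worked with a sharper inequality. (Compare Alibaud's formulation \cite{Ali} for fractional diffusion.) We show in Theorem~\ref{thm:example} that the uniqueness statement is in fact false under the hypotheses of \cite{DHL}.

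The convergence theorem does not depend on it. We prove that the whole family of numerical solutions converges to one entropy solution $u^\delta$ in the sense of \cite{DHL}. Whenever the entropy solution is unique, this is exactly the assertion of \cite{DHL}. In all cases Theorem~\ref{thm:wellposed} characterizes $u^\delta$ without reference to the scheme: it is the only entropy solution of bounded variation if $u_0\in BV$, and it depends continuously on $u_0\in L^1$. Unrestricted uniqueness holds if $\int_0^\delta\omega(h)h^{-1}dh<\infty$. We do not decide whether it holds for all bounded kernels.

\subsection{Summary of this paper}

Section~\ref{sec:model} contains the estimates on $\cL_h$ and a stability inequality. The scheme is described in Section~\ref{sec:scheme}, and its convergence is proved in Section~\ref{sec:conv}. Section~\ref{sec:example}, which is not used in that proof, contains the example of non-uniqueness.

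\section{The nonlocal pair-interaction model}\label{sec:model}

\subsection{The three-point operators}

We assume that $\omega\ge0$ and $\int_0^\delta\omega(h)\,dh=1$. The flux $g$ is locally Lipschitz continuous, nondecreasing in its first argument and nonincreasing in its second, and $f(u)=g(u,u)$. The additional regularity required in \cite{DHL} will not be needed.

Given a compact interval $K\ni0$, let $\Lambda_1,\Lambda_2$ be the Lipschitz constants of $g$ on $K\times K$ in its two arguments, and let $\Lambda=\Lambda_1+\Lambda_2$. We write $\|\cdot\|$ for the norm of $L^1(\R)$ and $\TV(v)=\sup_{h>0}\|\tau_hv-v\|/h$. The sets
\[
X=\{v\in L^1(\R):\ v\in K\text{ a.e.}\},\qquad X_M=\{v\in X:\ \TV(v)\le M\}
\]
are closed and convex in $L^1(\R)$. Define
\[
\cL_hv=\frac{g(v,\tau_hv)-g(\tau_{-h}v,v)}{h},\qquad \cL v=\int_0^\delta\cL_hv\;\omega(h)\,dh .
\]
The numerator is the difference between $g(v,\tau_hv)-f(0)$ and a translate of this function. Hence, for bounded $v$ and integrable $\phi$,
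\begin{equation}\label{eq:parts}
\int_\R\phi\,\cL_hv\,dx=-\int_\R\frac{\tau_h\phi-\phi}{h}\,g(v,\tau_hv)\,dx,
\qquad\text{and}\qquad \int_\R\cL_hv\,dx=0\ \text{ if }v\in X.
\end{equation}

\begin{lemma}\label{lem:three}
Let $h,k>0$.

{\rm(i)} If $\theta>0$ and $\theta\Lambda\le h$, then $H=I-\theta\cL_h$ is an order-preserving map of the set of $K$-valued functions into itself. For such functions one has, pointwise,
\begin{align}
|Hv-Hw|&\le|v-w|-\theta\big(\cL_h(v\vee w)-\cL_h(v\wedge w)\big),\label{eq:lattice}\\
\sgn(v-w)\,(\cL_hv-\cL_hw)&\ge\cL_h(v\vee w)-\cL_h(v\wedge w).\label{eq:kato}
\end{align}

{\rm(ii)} For $v,w\in X$,
\begin{equation}\label{eq:bounds}
\|\cL_hv\|\le\Lambda\TV(v),\qquad
\|\cL_hv-\cL_hw\|\le\frac{2\Lambda}{h}\|v-w\|,\qquad
\|\cL_hv-\cL_kv\|\le\frac{2\Lambda}{h}|h-k|\TV(v).
\end{equation}
\end{lemma}

\begin{proof}
(i) The value $Hv(x)$ is a nondecreasing function of $v(x-h)$, $v(x)$, and $v(x+h)$, and $H$ fixes constants. This gives the first assertion. Both $Hv$ and $Hw$ lie between $H(v\wedge w)$ and $H(v\vee w)$, which is \eqref{eq:lattice}. Bounding the left side of \eqref{eq:lattice} from below by $\sgn(v-w)(Hv-Hw)$ gives \eqref{eq:kato}.

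(ii) The first two bounds are immediate from the Lipschitz continuity of $g$. For the third, write
\[
h(\cL_hv-\cL_kv)=(h\cL_hv-k\cL_kv)+(k-h)\cL_kv.
\]
Each term on the right has norm at most $\Lambda|h-k|\TV(v)$.
\end{proof}

\subsection{Entropy solutions}

The nonlocal and local entropy fluxes are
\[
q(a,b;c)=g(a\vee c,b\vee c)-g(a\wedge c,b\wedge c),\qquad F(a,c)=q(a,a;c)=\sgn(a-c)\big(f(a)-f(c)\big).
\]
Since $|a\vee c-a'\vee c|+|a\wedge c-a'\wedge c|=|a-a'|$, for arguments in $K$ we have
\begin{equation}\label{eq:qLip}
|q(a,b;c)-q(a',b';c)|\le\Lambda_1|a-a'|+\Lambda_2|b-b'|.
\end{equation}
In particular the symmetric function $F$ is $\Lambda$-Lipschitz in each argument.

\begin{definition}[{\cite[Definition 2.1]{DHL}}]\label{def:entropy}
An \emph{entropy solution} of \eqref{eq:nonlocal} is a function $u\in L^\infty(\Pi_T)\cap C([0,T];L^1(\R))$ with $u(0)=u_0$ such that, for all $c\in\R$ and all nonnegative $\phi\in C^1_c(\R\times(0,T))$,
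\begin{equation}\label{eq:entropy}
\iint_{\Pi_T}\Big(|u-c|\,\phi_t+\int_0^\delta\frac{\tau_h\phi-\phi}{h}\,q(u,\tau_hu;c)\,\omega(h)\,dh\Big)\,dx\,dt\ge0.
\end{equation}
\end{definition}

\subsection{The stability theory}

We call a function $u\in L^\infty(\Pi_T)\cap C([0,T];L^1(\R))$ \emph{regular} if
\[
\int_0^T\!\!\int_0^\delta\|\cL_hu(t)\|\,\omega(h)\,dh\,dt<\infty.
\]
In that case $\cL u\in L^1(\Pi_T)$. By \eqref{eq:bounds}, $u$ is regular as soon as $\int_0^T\TV(u(t))\,dt<\infty$ or $\int_0^\delta\omega(h)h^{-1}dh<\infty$.

\begin{proposition}\label{prop:stab}
{\rm(i)} A regular function $u$ satisfies \eqref{eq:entropy} if and only if $u_t+\cL u=0$ in the sense of distributions.

{\rm(ii)} If $v,w$ are regular and the residuals $R_v=v_t+\cL v$ and $R_w=w_t+\cL w$ belong to $L^1(\Pi_T)$, then
\begin{equation}\label{eq:stab}
\|v(t)-w(t)\|\le\|v(0)-w(0)\|+\int_0^t\|R_v-R_w\|\,ds,\qquad t\in[0,T].
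\end{equation}
\end{proposition}

\begin{proof}
Take $K$ large enough to contain all the values involved.

(i) Choosing $c$ below and then above the range of $u$ in \eqref{eq:entropy}, and using \eqref{eq:parts}, we get the equation. Conversely, the equation gives $u_t\in L^1(\Pi_T)$, so that $\partial_t|u-c|=-\sgn(u-c)\,\cL u$ by the chain rule. Multiply by $\phi$ and integrate. Applying \eqref{eq:kato} with $w=c$, and then \eqref{eq:parts}, for each $h$ yields \eqref{eq:entropy}.

(ii) By the chain rule again,
\[
\partial_t|v-w|=\sgn(v-w)(R_v-R_w)-\int_0^\delta\sgn(v-w)(\cL_hv-\cL_hw)\,\omega(h)\,dh.
\]
For each $h$, the last integrand has a nonnegative integral in $x$, by \eqref{eq:kato} and \eqref{eq:parts}. It remains to integrate over $\R\times(0,t)$.
\end{proof}

\section{The numerical scheme}\label{sec:scheme}

\subsection{The scheme as an average}

Let $t_n=n\Dt$ and $r=\lfloor\delta/\Dx\rfloor\vee1$. The scheme of \cite{DHL} starts from the averages $u_j^0$ of $u_0$ over the cells $[(j-\frac12)\Dx,(j+\frac12)\Dx)$ and sets
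\begin{equation}\label{eq:scheme}
u_j^{n+1}=u_j^n-\Dt\sum_{k=1}^r\big(g(u_j^n,u_{j+k}^n)-g(u_{j-k}^n,u_j^n)\big)W_k.
\end{equation}
Here $k\Dx\,W_k$ is the integral of $\omega$ over $((k-1)\Dx,k\Dx)$ if $k<r$, and over $((r-1)\Dx,\delta)$ if $k=r$. We regard $u^n$ as a step function of $x$, and put $u^{\Delta,\delta}(t)=u^n$ for $t_n\le t<t_{n+1}$.

For $0<h<\delta$, define the rounded distance $\hat h=\Dx\,\min\{\lceil h/\Dx\rceil,r\}$. It satisfies
\begin{equation}\label{eq:hat}
\Dx\le\hat h\le\delta\vee\Dx,\qquad|\hat h-h|\le\Dx,
\end{equation}
and \eqref{eq:scheme} becomes
\begin{equation}\label{eq:average}
u^{n+1}=\cH u^n,\qquad\cH v=\int_0^\delta\big(v-\Dt\,\cL_{\hat h}v\big)\,\omega(h)\,dh.
\end{equation}
Note that $\cH$ acts on all bounded functions and commutes with all translations.

From now on $u_0\in X$, and the ratio $\Dt/\Dx$ is fixed and obeys the CFL condition
\begin{equation}\label{eq:CFL}
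\Lambda\,\Dt\le\Dx.
\end{equation}
One may take $K=[\operatorname{ess\,inf}u_0,\operatorname{ess\,sup}u_0]$. Then \eqref{eq:CFL} is the condition of \cite{DHL}: there it is imposed on the range of the $u^0_j$, whose endpoints converge to those of $K$ from inside as $\Dx\to0$.

\subsection{Properties of the scheme}

\begin{lemma}\label{lem:scheme}
{\rm(i)} The numerical solutions with data $u_0,v_0\in X$ remain in $X$, and $\|u^n-v^n\|\le\|u_0-v_0\|$.

{\rm(ii)} If $u_0\in X_M$, then $u^n\in X_M$, $\|u^0-u_0\|\le M\Dx$, and $\|u^{n+1}-u^n\|\le M\Dx$.

{\rm(iii)} For $c\in K$ and nonnegative $\phi\in C^1_c(\R)$,
\begin{equation}\label{eq:discent}
\int_\R\big(|u^{n+1}-c|-|u^n-c|\big)\phi\,dx\le\Dt\int_0^\delta\!\!\int_\R\frac{\tau_{\hat h}\phi-\phi}{\hat h}\,q(u^n,\tau_{\hat h}u^n;c)\,dx\;\omega(h)\,dh.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Lambda\Dt\le\hat h$, Lemma~\ref{lem:three}(i) applies to each operator averaged in \eqref{eq:average}. Thus $\cH$ preserves order and $K$-valued functions, and
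\[
|\cH v-\cH w|\le|v-w|-\Dt\int_0^\delta\big(\cL_{\hat h}(v\vee w)-\cL_{\hat h}(v\wedge w)\big)\,\omega(h)\,dh.
\]
Taking $w=c$ and using \eqref{eq:parts} gives (iii). Taking $v,w\in X$ and integrating gives $\|\cH v-\cH w\|\le\|v-w\|$, and with $w=\tau_hv$ we see that $\cH X_M\subset X_M$. Cell averaging is also an $L^1$ contraction preserving $X$ and $X_M$, and it moves an element of $X_M$ by at most $M\Dx$. Finally, $\|u^{n+1}-u^n\|\le\Lambda M\Dt\le M\Dx$ by \eqref{eq:bounds}.
\end{proof}

\section{Convergence of the scheme and existence theory}\label{sec:conv}

\subsection{Data of bounded variation}

We use the following form of Kru\v{z}kov's theorem \cite{Kru}; see \cite[Chapter 2]{HR} for Lipschitz fluxes. For $u_0\in X$, problem \eqref{eq:local} has a unique entropy solution $\uloc\in C([0,T];X)$, and $u_0\mapsto\uloc(t)$ is an $L^1$ contraction. For $s<t$, $c\in\R$, and nonnegative $\phi\in C^1_c(\R)$,
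\begin{equation}\label{eq:kru}
\int_\R\big(|\uloc(t)-c|-|\uloc(s)-c|\big)\phi\,dy\le\int_s^t\!\!\int_\R F(\uloc,c)\,\phi'\,dy\,dt'.
\end{equation}
If $u_0\in X_M$, then $\uloc(t)\in X_M$ and $\|\uloc(t)-\uloc(s)\|\le\Lambda M|t-s|$.

The error for fixed $\delta$ will be measured by
\[
\sigma(\Dx)=\int_0^\delta\min\{1,\Dx/h\}\,\omega(h)\,dh,
\]
which tends to $0$ with $\Dx$ by dominated convergence.

\begin{theorem}\label{thm:BV}{\bf(Error estimates)}
Let $u_0\in X_M$ and assume \eqref{eq:CFL}.

{\rm(i)} Problem \eqref{eq:nonlocal} has an entropy solution $u^\delta$ with values in $X_M$, and
\begin{equation}\label{eq:rate1}
\sup_{t\in[0,T]}\|u^{\Delta,\delta}(t)-u^\delta(t)\|\le2M\Dx+4\Lambda MT\,\sigma(\Dx).
\end{equation}

{\rm(ii)} For every $\delta$ and every kernel,
\begin{equation}\label{eq:rate2}
\sup_{t\in[0,T]}\|u^{\Delta,\delta}(t)-\uloc(t)\|\le2M\Dx+7M\sqrt{\Lambda T(\delta\vee\Dx)}.
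\end{equation}
\end{theorem}

\begin{proof}
(i) Let $\tilde u$ be the interpolant of the $u^n$ that is piecewise linear in time. It takes values in $X_M$, so it is regular. For $t_n<t<t_{n+1}$ we have $\|\tilde u(t)-u^n\|\le M\Dx$ and, by \eqref{eq:average},
\[
R_{\tilde u}=\tilde u_t+\cL\tilde u=\int_0^\delta\big(\cL_h\tilde u-\cL_{\hat h}u^n\big)\,\omega(h)\,dh.
\]
By \eqref{eq:bounds} and \eqref{eq:hat}, the norm of $\cL_h\tilde u-\cL_{\hat h}u^n$ is at most $2\Lambda M$, and also at most $4\Lambda M\Dx/h$. Hence $\|R_{\tilde u}(t)\|\le4\Lambda M\sigma(\Dx)$. If $\tilde u'$ is the interpolant for a second mesh size $\Dx'$, then \eqref{eq:stab} gives
\begin{equation}\label{eq:cauchy}
\sup_{t\in[0,T]}\|\tilde u(t)-\tilde u'(t)\|\le M(\Dx+\Dx')+4\Lambda MT\big(\sigma(\Dx)+\sigma(\Dx')\big).
\end{equation}
So, as $\Dx\to0$, $\tilde u$ converges in $C([0,T];L^1)$ to some $u^\delta$ with values in $X_M$ and $u^\delta(0)=u_0$. By \eqref{eq:bounds} and dominated convergence, $\cL\tilde u\to\cL u^\delta$ in $L^1(\Pi_T)$. Therefore $u^\delta_t+\cL u^\delta=0$, and $u^\delta$ is an entropy solution by Proposition~\ref{prop:stab}(i). Letting $\Dx'\to0$ in \eqref{eq:cauchy} proves \eqref{eq:rate1}.

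\smallskip
(ii) Put $\ell=\delta\vee\Dx$ and $w^n=\uloc(t_n)$. Given $\varepsilon>0$, let $\rho(x)=\varepsilon^{-1}\cos^2(\pi x/2\varepsilon)$ for $|x|\le\varepsilon$ and $\rho(x)=0$ otherwise. Then $\rho\in C^1_c(\R)$, $\|\rho\|=1$, and $\|\rho'\|=2/\varepsilon$. For $v,w\in X_M$ define
\[
E(v,w)=\iint\rho(x-y)\,|v(x)-w(y)|\,dx\,dy,\qquad Q(v,w)=\iint\rho'(x-y)\,F(v(x),w(y))\,dx\,dy.
\]
Then $\big|E(v,w)-\|v-w\|\big|\le M\varepsilon$, and $Q$ is $(2\Lambda/\varepsilon)$-Lipschitz on $L^1$ in each argument.

We first advance the numerical solution. For $k=\hat h\le\ell$,
\[
\int_\R\frac{\tau_k\phi-\phi}{k}\,q(u^n,\tau_ku^n;c)\,dx=\frac1k\int_0^k\!\!\int_\R\phi'(x)\,q\big(u^n(x-s),u^n(x+k-s);c\big)\,dx\,ds.
\]
By \eqref{eq:qLip}, the last value of $q$ differs from $F(u^n(x),c)$ by at most
\[
\Lambda_1|u^n(x-s)-u^n(x)|+\Lambda_2|u^n(x+k-s)-u^n(x)|.
\]
This bound is independent of $c$, and its integral in $x$ is at most $\Lambda M\ell$. Taking $\phi=\rho(\cdot-y)$ and $c=w^n(y)$ in \eqref{eq:discent} and integrating in $y$, we obtain
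\[
E(u^{n+1},w^n)-E(u^n,w^n)\le\Dt\,\big(Q(u^n,w^n)+2\Lambda M\ell/\varepsilon\big).
\]

Next we advance the exact solution. Take $\phi=\rho(x-\cdot)$ and $c=u^{n+1}(x)$ in \eqref{eq:kru} and integrate in $x$. Since $F$ is symmetric, and each solution moves by at most $M\Dx$ in $L^1$ during one step,
\[
E(u^{n+1},w^{n+1})-E(u^{n+1},w^n)\le-\int_{t_n}^{t_{n+1}}Q\big(u^{n+1},\uloc(t)\big)\,dt\le\Dt\,\big(-Q(u^n,w^n)+4\Lambda M\ell/\varepsilon\big).
\]

The terms $Q(u^n,w^n)$ cancel when we add the two inequalities. Summing over the steps gives $E(u^n,w^n)\le E(u^0,u_0)+6\Lambda MT\ell/\varepsilon$ for $t_n\le T$. Consequently, for $t\le T$ with $t_n\le t<t_{n+1}$,
\[
\|u^n-\uloc(t)\|\le2M\Dx+2M\varepsilon+6\Lambda MT\ell/\varepsilon.
\]
Taking the infimum over $\varepsilon$ proves \eqref{eq:rate2}.
\end{proof}

\subsection{General initial data}

\begin{theorem}\label{thm:main}{\bf(Main convergence theorem)}
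Let $u_0\in L^1(\R)\cap L^\infty(\R)$, and let the ratio $\Dt/\Dx$ be fixed and satisfy \eqref{eq:CFL}.

{\rm(i)} For each fixed $\delta>0$ there is an entropy solution $u^\delta$ of \eqref{eq:nonlocal} such that
\[
\lim_{\Dx\to0}\ \sup_{t\in[0,T]}\int_\R|u^{\Delta,\delta}(x,t)-u^\delta(x,t)|\,dx=0.
\]

{\rm(ii)} With no restriction on the relative size of $\delta$ and $\Dx$,
\[
\lim_{(\delta,\Dx)\to(0,0)}\ \sup_{t\in[0,T]}\int_\R|u^{\Delta,\delta}(x,t)-\uloc(x,t)|\,dx=0.
\]
\end{theorem}

\begin{proof}
Mollifying $u_0$ gives data $v_{0,i}\in X$ of bounded variation with $\|v_{0,i}-u_0\|\to0$. Let $v_i^\delta$ be the solutions provided by Theorem~\ref{thm:BV}(i). By \eqref{eq:stab} they converge in $C([0,T];L^1)$ to some $u^\delta$, with $\|u^\delta(t)-v_i^\delta(t)\|\le\|u_0-v_{0,i}\|$. Inequality \eqref{eq:entropy} passes to the limit, because $q$ is locally Lipschitz and $|\tau_h\phi-\phi|\le h\sup|\phi_x|$. So $u^\delta$ is an entropy solution. By Lemma~\ref{lem:scheme}(i),
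\[
\|u^{\Delta,\delta}(t)-u^\delta(t)\|\le2\|u_0-v_{0,i}\|+\|v_i^{\Delta,\delta}(t)-v_i^\delta(t)\|.
\]
Let $\Dx\to0$, using \eqref{eq:rate1}, and then $i\to\infty$. This proves (i). Part (ii) follows in the same way from \eqref{eq:rate2} and the contraction property of \eqref{eq:local}.
\end{proof}

\subsection{Existence theory and identification of the limit}

\begin{theorem}\label{thm:wellposed}{\bf(Well-posedness of the nonlocal model)}
The solution $u^\delta$ of Theorem~\ref{thm:main} does not depend on $K$ or on $\Dt/\Dx$, and has the following properties.

{\rm(a)} Every regular entropy solution with data $u_0$ equals $u^\delta$. In particular, if $u_0\in BV(\R)$, then $u^\delta$ is the only entropy solution in $L^1(0,T;BV(\R))$. If $\int_0^\delta\omega(h)h^{-1}dh<\infty$, it is the only entropy solution.

{\rm(b)} One has $\|u^\delta(t)-v^\delta(t)\|\le\|u_0-v_0\|$. Hence $u_0\mapsto u^\delta$ is the only $L^1$-continuous extension to $L^1\cap L^\infty$ of the solution map for $BV$ data.

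{\rm(c)} The map $u_0\mapsto u^\delta(t)$ preserves order and satisfies the maximum principle. If $u_0\in X_M$, then $u^\delta(t)\in X_M$ and $\|u^\delta(t)-u^\delta(s)\|\le\Lambda M|t-s|$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:stab}, in which no mesh appears, any two regular entropy solutions satisfy the $L^1$ contraction inequality. By construction, $u^\delta$ is a limit of regular entropy solutions whose data converge to $u_0$. This gives the independence statement, (a), and (b). The properties in (c) are inherited from the scheme, run with one interval $K$ for both data in the case of order preservation.
\end{proof}

\section{Non-uniqueness of entropy solutions}\label{sec:example}

\subsection{Statement of the result}

We now justify the claim made in Section~\ref{sec:intro-uniq}. Let $\Phi$ be a smooth, odd, nondecreasing function with $\Phi=0$ on $[-1,1]$ and $\Phi=1$ on $[2,\infty)$. The flux $g(a,b)=\Phi(a-b)$ and the kernel below satisfy all the assumptions of \cite[Section 2.1]{DHL}.

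\begin{theorem}\label{thm:example}{\bf(Two entropy solutions with the same data)}
Let $\delta=1$ and $g(a,b)=\Phi(a-b)$. There exist a positive kernel $\omega\in C^\infty(0,1)$ of integral one and a compactly supported function $u_0:\R\to\{-1,0,1\}$ such that $u(x,t)=u_0(x)$ is an entropy solution of \eqref{eq:nonlocal} different from $u^\delta$.
\end{theorem}

The construction is an elementary instance of convex integration, in the spirit of Nash \cite{Nash} and of De Lellis and Sz\'ekelyhidi \cite{DS}. The kernel is built together with the data.

\subsection{The correction step}

For $0\le\theta\le1/4$, let $S_\theta$ be the triangle of points in $\R^3$ whose coordinates are at least $\theta$ and sum to one. Consider a measurable function $z=(p,m,1-p-m):[0,1]\to S_0$, whose components $p$ and $m$ stand for the local proportions of the values $1$ and $-1$. Extend $p$ and $m$ by zero to $\R$ and, for nonnegative $\omega\in L^1(0,1)$, put
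\[
\Gamma_h=p\,\tau_hm-m\,\tau_hp,\qquad J(\omega,z)(x)=\int_0^1\frac{\omega(h)}{h}\int_{x-h}^x\Gamma_h(y)\,dy\,dh.
\]
We have $|\Gamma_h|\le1$, and $\Gamma_h(y)=0$ unless $y,y+h\in[0,1]$. Hence $J=J(\omega,z)$ vanishes outside $(0,1)$, and
\begin{equation}\label{eq:equi}
|J|\le\int_0^1\omega\,dh,\qquad|J(x)-J(x')|\le2\int_0^1\min\{1,|x-x'|/h\}\,\omega(h)\,dh.
\end{equation}
If $z^j\to z$ weakly in $L^2(0,1)$, then $p^j(y)m^j(y')\to p(y)m(y')$ weakly-$*$ in $L^\infty(\R^2)$. Thus $J(\omega,z^j)\to J(\omega,z)$ pointwise, and uniformly by \eqref{eq:equi}. We refer to this as the \emph{weak continuity} of $J$.

\begin{lemma}\label{lem:step}
Let $0<\theta\le1/4$, let $z:[0,1]\to S_\theta$ be continuous, and suppose that $\sup|J(\omega,z)|\le\theta^3/8$. Let $\eta>0$, and let $U\subset L^2(0,1;\R^3)$ be a weakly open set containing $z$. Then there are a continuous function $z':[0,1]\to S_{\theta/4}$ in $U$ and a nonnegative $\omega'\in C_c^\infty(0,\theta)$ such that
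\[
\int\omega'\,dh\le2\theta,\qquad\sup|J(\omega+\omega',z')|<\eta,\qquad\|z'\|_{L^2}^2>1-\theta.
\]
\end{lemma}

\begin{proof}
1) We first cancel $J=J(\omega,z)$. The functions $a=(2|J|/\theta)^{1/2}$ and $b=-a\sgn J$ are continuous on $\R$, vanish outside $(0,1)$, are bounded by $\theta/2$, and satisfy $\theta ab/2=-J$. Take a nonnegative $\chi\in C_c^\infty(0,\theta)$ of integral $\theta$, and set
\[
p^\nu=p+a\cos\nu x,\qquad m^\nu=m+b\sin\nu x,\qquad\chi_\nu(h)=\chi(h)(1+\sin\nu h).
\]
The corresponding $z^\nu$ takes values in $S_{\theta/4}$, because $1/\sqrt2<3/4$, and it converges weakly to $z$ as $\nu\to\infty$. Expanding the products, we find
\[
\Gamma_h^\nu(y)=\Gamma_h(y)+\tfrac12\,(a\,\tau_hb+b\,\tau_ha)(y)\,\sin\nu h+\cdots,
\]
where the dots stand for finitely many terms $B(y,h)e^{i\nu(jy+lh)}$ with $j\ne0$ and with $B$ bounded and independent of $\nu$. By weak continuity for the part involving $\omega$, and by the Riemann--Lebesgue lemma for the part involving $\chi_\nu$,
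\[
\lim_{\nu\to\infty}J(\omega+\chi_\nu,z^\nu)(x)=J(x)+J(\chi,z)(x)+\frac14\int_0^1\frac{\chi(h)}{h}\int_{x-h}^x(a\,\tau_hb+b\,\tau_ha)\,dy\,dh.
\]
The convergence is uniform in $x$, by \eqref{eq:equi} and $\chi_\nu\le2\chi$.

Now let the support of $\chi$ shrink to $0$. Then $J(\chi,z)\to0$ uniformly, since $\sup|\Gamma_h|\to0$ as $h\to0$ by the continuity of $z$. The last term tends uniformly to $\theta ab/2=-J$. We can therefore fix $\chi$, and then $\nu$, so that $z^\nu\in U$ and $\sup|J(\omega+\omega',z^\nu)|<\eta$ with $\omega'=\chi_\nu$.

2) The function $z^\nu$ is a weak limit of step functions with values in the vertices of $S_{\theta/4}$. To see this, cut $[0,1]$ into short intervals and split each of them in three, in proportion to the barycentric coordinates of the mean of $z^\nu$. The squared length of each vertex is at least $(1-\theta/2)^2>1-\theta$. By weak continuity, one of these step functions has all the required properties except continuity. Interpolating linearly across its jumps, on sufficiently short intervals, gives $z'$.
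\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}

1) Let $\theta_k=4^{-k}$. Start from $z^1=(\frac13,\frac13,\frac13)$ and $\omega_1=1$, for which $J(\omega_1,z^1)=0$. Lemma~\ref{lem:step}, applied with $\theta=\theta_k$, produces inductively continuous functions $z^k:[0,1]\to S_{\theta_k}$ and kernels $\omega_{k+1}=\omega_k+\omega_k'$ such that
\[
\sup|J(\omega_k,z^k)|\le\frac{\theta_k^3}{8},\qquad\|z^k\|_{L^2}^2>1-4\theta_k,\qquad\int p^k>\frac14,\qquad\int m^k>\frac14,
\]
and $\langle z^{k+1},z^k\rangle_{L^2}>1-4\theta_k$. Indeed, the last three conditions on $z^{k+1}$ define a weakly open set containing $z^k$.

On $S_0$ we have $|z|\le1$, with equality only at the vertices. Hence $\|z^{k+1}-z^k\|_{L^2}^2<8\theta_k$, and $z^k$ converges in $L^2$ to some $z$ with $\|z\|_{L^2}=1$. Its components $p$ and $m$ are therefore the indicator functions of disjoint sets of positive measure.

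The kernels $\omega_k$ converge in $L^1$ to some $\omega\ge1$. It is smooth on $(0,1)$, because $\omega'_k$ is supported in $(0,\theta_k)$. By \eqref{eq:equi} and weak continuity, $J(\omega,z)=0$. This remains true after we normalize $\omega$ to have integral one.

\smallskip
2) Let $u_0=p-m$ and $c\in\R$. Since $\Phi$ vanishes on $[-1,1]$, we have $q(a,b;c)=0$ whenever $|a-b|\le1$. Since $\Phi$ is odd, $q(-1,1;c)=-q(1,-1;c)$. Thus $q(u_0,\tau_hu_0;c)=q(1,-1;c)\,\Gamma_h$. Moreover,
\[
\int_0^1\!\!\int_\R\frac{\tau_h\phi-\phi}{h}\,\Gamma_h\,dx\;\omega(h)\,dh=\int_\R\phi_x\,J(\omega,z)\,dx=0.
\]
So the stationary function $u_0$ satisfies \eqref{eq:entropy}, with equality.

\smallskip
3) Let $v$ be a regular entropy solution. Multiplying $v_t+\cL v=0$ by $v$ and using \eqref{eq:parts}, we get
\[
\tfrac12\|v(T)\|_{L^2}^2+\int_0^TD(v(t))\,dt=\tfrac12\|v(0)\|_{L^2}^2,\qquad D(v)=\int_0^1\frac{\omega(h)}{h}\int_\R(v-\tau_hv)\,\Phi(v-\tau_hv)\,dx\,dh.
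\]
The integrand in $D$ is nonnegative, so by Fatou's lemma $u^\delta$ satisfies the same relation with $\le$ in place of $=$. If $u^\delta$ were stationary, we would have $D(u_0)=0$. But
\[
D(u_0)=2\int_0^1\frac{\omega(h)}{h}\,\|\Gamma_h\|\,dh>0,
\]
because $\omega>0$ and $\int_0^1\|\Gamma_h\|\,dh=\int p\cdot\int m>0$. \qed

\end{document}
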